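\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\dist}{\mathsf d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}

\begin{document}
\title[Perforated walls]{Perforated walls and cubulations with one orbit of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-elementary cocompactly cubulated hyperbolic group acts properly and cocompactly on a CAT(0) cube complex that is essential, is hyperplane-essential, and has a single orbit of hyperplanes. The dimension of the complex, and the translation lengths of all infinite-order elements, can be made as large as desired. The same holds for every virtually compact special group that has a Morse element and is not virtually cyclic. It follows that every infinite virtually compact special group has infinitely many bald cubulations, even up to automorphisms. This answers Questions 1--4 of Fioravanti and Hagen, and settles the virtually free case of their theorem on bald cubulations. The complexes are dual to the orbit of one \emph{perforated wall}, obtained by cutting a given cube complex along a sparse family of hyperplanes and colouring the cuts at random.
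\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A group that acts properly and cocompactly on one CAT(0) cube complex does so on many others. We call such an action a \emph{cubulation}. Most cubulations differ from one another for dull reasons: one can subdivide, attach finite pieces, or thicken edges into cubes. In order to compare cubulations, one first asks that they contain nothing superfluous.

There are three natural requirements. A cubulation is \emph{essential} if every halfspace contains points arbitrarily far from its hyperplane. It is \emph{hyperplane-essential} if the stabiliser of each hyperplane acts essentially on that hyperplane. Following Fioravanti--Hagen~\cite{FH}, it is \emph{bald} if it has both properties and, moreover, distinct halfspaces lie at finite Hausdorff distance only when they come from a direct factor that is a line. Essentiality can be arranged by work of Caprace--Sageev~\cite{CS}, and hyperplane-essentiality by the panel collapse of Hagen--Touikan~\cite{HT}. Thus every cubulated group has a bald cubulation~\cite{FH}. For hyperbolic groups, essential and hyperplane-essential cubulations are determined by their length functions~\cite{BF}.

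These simplifications come at a price. Collapsing cuts hyperplanes into pieces, so it can increase the number of orbits of hyperplanes, and it can turn very different cubulations into the same one. It has therefore been hard to produce bald cubulations with prescribed features. Here we construct cubulations that are bald from the outset.

A cubulation $G\curvearrowright X$ is \emph{virtually special} if a finite-index subgroup of $G$ acts freely on $X$ with special quotient~\cite{HW}. We call $G$ \emph{virtually compact special} if it has such a cubulation. An element is \emph{Morse} if its powers form a Morse quasigeodesic; equivalently, it acts as a rank-one isometry in a cubulation~\cite{CSu}.

\begin{thmi}[One orbit of hyperplanes]\label{thmi:main}
Let $G$ be a virtually compact special group that contains a Morse element and is not virtually cyclic. For every $n$, there is a CAT(0) cube complex $C$ on which $G$ acts properly and cocompactly, such that:
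\begin{enumerate}
\item $G$ acts transitively on the hyperplanes of $C$, without inversions.\label{it:one}
\item The action is essential and hyperplane-essential.\label{it:ess}
\item No two distinct halfspaces of $C$ are at finite Hausdorff distance.\label{it:bald}
\item $\dim C\geq n$.\label{it:dim}
\item Every $g\in G$ of infinite order satisfies $\lim_k\dist(x,g^kx)/k\geq n$ for $x\in C$.\label{it:length}
\end{enumerate}
\end{thmi}

\subsection*{Hyperbolic groups}
Wise showed that a non-abelian free group has essential cubulations with one orbit of hyperplanes, by attaching an \emph{antenna} to the core graph of a subgroup~\cite{Wise}. These cubulations are not hyperplane-essential~\cite{HT}. Fioravanti and Hagen obtained essential cubulations with one orbit of hyperplanes for all cubulated hyperbolic groups by bending hyperplanes, but theirs too need not be hyperplane-essential~\cite{FH}. They also proved that a non-elementary cubulated hyperbolic group has infinitely many bald cubulations, provided it is not a virtually free group with finite outer automorphism group. They left that case open, and asked the following about a cubulated hyperbolic group $G$.
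\begin{itemize}
\item Can it happen, perhaps with $G$ one-ended, that no hyperplane-essential cubulation has a single orbit of hyperplanes? (\cite[Question 1]{FH})
\item If $G$ is one-ended, are there infinitely many bald cubulations up to the action of $\Out(G)$? (\cite[Question 2]{FH})
\item If $G$ is not virtually free, does each infinite-order element become arbitrarily long in bald cubulations? (\cite[Question 3]{FH})
\end{itemize}
The answers are no, yes and yes.

\begin{cori}\label{cori:hyp}
Let $G$ be a non-elementary hyperbolic group that has a cubulation. Then $G$ has bald cubulations with a single orbit of hyperplanes and arbitrarily large dimension, in which all infinite-order elements are arbitrarily long. In particular, $G$ has infinitely many bald cubulations up to $\Out(G)$.
\end{cori}

Virtually free groups are included. This also settles another point raised in~\cite{FH}: a cubulation of a free group with one orbit of hyperplanes need not panel collapse to a tree.

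\subsection*{Virtually special groups}
Question 4 of~\cite{FH} asks which virtually special groups have infinitely many bald cubulations.

\begin{cori}\label{cori:special}
Every infinite virtually compact special group $G$ has infinitely many bald cubulations up to $\Out(G)$. If $G$ is not virtually abelian, their dimensions are unbounded.
\end{cori}For virtually abelian groups, this only reflects the fact that lines may be subdivided. The hypothesis of specialness cannot be omitted, since the Burger--Mozes groups have a unique bald cubulation~\cite{FH}. We do not address the question, also raised in~\cite{FH}, of which other lattices in products of trees have this property.

\subsection*{Perforated walls}
As in Wise's construction, our wall consists of a convex core together with a colouring of the complementary components by $+$ and $-$. As in~\cite{FH}, we use separability to keep a family of hyperplanes far apart. The difference is that our core is very large: it is what remains of the complex after cutting along a sparse family of hyperplanes. We arrange that whenever two distinct translates of the core meet, each one goes deep into complementary components of the other of \emph{both} colours. This is exactly what hyperplane-essentiality requires. To achieve it, we label the candidate cuts by residues modulo a large prime, so that a translate that reaches one label reaches them all, and then we colour the labels at random.

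\subsection*{Outline of the paper}
Section~\ref{sec:ingredients} collects the geometric and separability tools. The perforated wall is built in Section~\ref{sec:wall}. In Section~\ref{sec:dual} we study the dual cube complex and prove Theorem~\ref{thmi:main}. The corollaries are deduced in Section~\ref{sec:applications}. We use the basic theory of CAT(0) cube complexes, wallspaces and pocsets freely; see~\cite{Sageev95,SageevPCMI,Nica,CN}.

\section{Ingredients}\label{sec:ingredients}

\subsection{Halfspaces and regions}
We identify a CAT(0) cube complex $X$ with its vertex set, equipped with the graph metric $\dist$. Complexes carrying a cubulation are locally finite and finite-dimensional. A halfspace $h$ has complement $h^*$ and bounding hyperplane $\partial h$. The \emph{carrier} $N(H)$ of a hyperplane $H$ is the convex set of endpoints of the edges dual to $H$, and distances to hyperplanes are measured to their carriers. We write $G_A$ for the setwise stabiliser of $A$, and $G_H^+\leq G_H$ for the subgroup preserving both sides of $H$. In a cubulation, $G_H^+$ acts cocompactly on $N(H)$.

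Let $\B$ be a family of hyperplanes. It is \emph{$R$--separated} if distinct members are at distance greater than $R$. A \emph{region} of $\B$ is a maximal set of vertices no two of which are separated by a member of $\B$. Regions are convex. A member of $\B$ is \emph{adjacent} to a region if it is dual to an edge with an endpoint in that region. We use two elementary facts.
\begin{itemize}
\item If $\B$ is preserved by a group $\Gamma$ acting cocompactly on $X$, then $\Gamma_D$ acts cocompactly on each region $D$.
\item If no two members of $\B$ cross, then the regions are the vertices of a tree whose edges are the members of $\B$. The components of the complement of a region are then halfspaces, one for each adjacent hyperplane.
\end{itemize}

\subsection{A tree transverse to the hyperplanes}\label{subsec:tree}
In this subsection and the next, $G\curvearrowright X$ is an essential cubulation of a group that contains a Morse element and is not virtually cyclic.

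\begin{lem}[Four halfspaces]\label{lem:four}
There are $a,b\in G$ and pairwise disjoint halfspaces $k_s$, indexed by the letters $s\in\{a^{\pm1},b^{\pm1}\}$, such that $s\,k_{s^{-1}}^*\subseteq k_s$ for each $s$ and no carrier meets two of the $k_s$.
\end{lem}

\begin{proof}
This is a standard consequence of~\cite{CS}. The hypotheses imply that $X$ is irreducible, that $X$ is not a quasi-line, and that $G$ fixes no point at infinity. So there are three pairwise disjoint halfspaces \cite[\S7]{CS}. By the Flipping Lemma, one of them contains translates of the other two, which gives four pairwise disjoint halfspaces.

By \cite[Proposition 5.1]{CS} and the Double Skewering Lemma, every halfspace $h$ properly contains a halfspace $k$ such that no hyperplane crosses both $\partial h$ and $\partial k$. Choose such a $k$ inside each of our four halfspaces, and call the results $k_s$. A hyperplane whose carrier met two of them would cross both of their bounding hyperplanes, and hence those of the two larger halfspaces, which is impossible. Finally, $k_a\subseteq k_{a^{-1}}^*$ and $k_b\subseteq k_{b^{-1}}^*$, so the Double Skewering Lemma provides $a$ and $b$.
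\end{proof}

Fix a vertex $o\in N(\partial k_a)\setminus k_a$; it lies in none of the $k_s$. Let $T$ be the Cayley tree of the free group on $a,b$. Define $\tau\colon T\to X$ by sending each vertex $w$ to $wo$ and each edge to a geodesic. Let $\mu$ bound the lengths of these geodesics. The \emph{trace} of a hyperplane $H$ is the set of endpoints of the edges of $T$ whose images cross $H$.

\begin{lem}[Properties of the tree]\label{lem:tree}
The following hold.
\begin{enumerate}
\item Every trace has diameter at most $3$.\label{it:trace}
\item For every hyperplane $H$, the distance $\dist(\tau(\cdot),H)$ tends to infinity along every ray of $T$ from $1$.\label{it:ray}
\item There is $\rho_0$ such that an intersection of two halfspaces that contains a ball of radius $\rho_0$ contains a translate of some $k_s$.\label{it:rho}
\item For each $s$, some element of $G$ moves $k_s^*$ into $k_a$.\label{it:move}
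\end{enumerate}
\end{lem}

\begin{proof}
If a reduced word $w$ begins with $s$ and ends with $t$, then $wk_{t^{-1}}^*\subseteq k_s$ by induction on length. In particular $wo\in k_s$. This gives~\eqref{it:move}.

Suppose two edges of $T$ are at distance at least $2$. Then some vertex $v$ lies between them and belongs to neither. By convexity, their images lie in $vk_s$ and $vk_t$ for distinct letters $s,t$. No carrier meets both, which proves~\eqref{it:trace}.

Let $v_j=s_1\cdots s_j$ be the vertices of a ray, and put $m_j=v_jk_{s_{j+1}}$. These halfspaces form a strictly descending chain, so their intersection is empty, and $v_{j+1}o\in m_j$. For large $j$, the carrier $N(H)$ therefore meets $m_{j-1}^*$, which is contained in $v_jk_{s_j^{-1}}$. Hence $N(H)$ misses $m_j$. Then $\dist(v_{j+l}o,H)\geq l$ for all $l$, proving~\eqref{it:ray}.

By cocompactness there is $\rho_0$ such that each ball of radius $\rho_0$ meets all four halfspaces $gk_s$, for some $g\in G$. Suppose such a ball lies in $h\cap h'$. Each of $N(\partial h)$ and $N(\partial h')$ meets at most one $gk_s$. Any other $gk_s$ is connected and meets $h\cap h'$, so it lies in $h\cap h'$. This proves~\eqref{it:rho}.
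\end{proof}

\subsection{Roomy complexes}

\begin{defn}[Roomy]
The complex $X$ is \emph{roomy} if every nonempty intersection of two halfspaces contains balls of arbitrarily large radius.
\end{defn}

A roomy complex is essential, since the two halfspaces may coincide.

\begin{lem}[Nearby balls]\label{lem:nearby}
For every $\rho$ there is $\rho'\geq\rho$ such that, whenever a vertex $x$ lies in a halfspace $h$, the set $h\cap B(x,\rho')$ contains a ball of radius $\rho$. If $X$ is roomy, the same is true with $h$ replaced by an intersection of two halfspaces.
\end{lem}

\begin{proof}
If $\dist(x,\partial h)>\rho$, use $B(x,\rho)$. The remaining pairs $(x,h)$ form finitely many orbits, and essentiality applies to each. This gives a constant $\rho'$ for one halfspace. Now let $x\in h\cap h'$. If one of the two hyperplanes is further than $\rho'$ from $x$, use the ball found for the other. The remaining triples $(x,h,h')$ form finitely many orbits, and roominess applies to each.
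\end{proof}

The next proposition is a variant of Shepherd's theorem that quarterspaces can be made deep~\cite{ShepherdSemi}. We include a proof, since we also need to identify parallel hyperplanes.

\begin{prop}[Making room]\label{prop:roomy}
There is a cubulation $G\curvearrowright X'$ with $X'$ roomy, in which every hyperplane stabiliser is commensurable with a hyperplane stabiliser of $X$.
\end{prop}

\begin{proof}
For halfspaces of $X$, write $h\preceq k$ if $h\cap k^*$ contains no ball of radius $\rho_0$. If $h\not\preceq k$, then $h\cap k^*$ contains arbitrarily large balls, by Lemma~\ref{lem:tree}\eqref{it:rho}. Let $\rho_1$ be the constant given by the first part of Lemma~\ref{lem:nearby} for $\rho=\rho_0$. That lemma shows:
\begin{equation}\label{eq:deep}
\text{if }h\preceq k\text{ and }B(x,\rho_1)\subseteq h,\text{ then }x\in k.
\end{equation}

\textbf{The pocset.} Suppose $h\preceq k\preceq l$. If $B(x,2\rho_1)\subseteq h$, then \eqref{eq:deep} gives $B(x,\rho_1)\subseteq k$ and then $x\in l$. So $h\cap l^*$ does not contain arbitrarily large balls, and $h\preceq l$. Thus $\preceq$ is a preorder. It is reversed by complementation, and $h\not\preceq h^*$.

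Given $h$ and $l$, choose $x,y$ with $B(x,\rho_1)\subseteq h$ and $B(y,\rho_1)\subseteq l^*$. By~\eqref{eq:deep}, every $k$ with $h\preceq k\preceq l$ separates $x$ from $y$. So intervals are finite. In particular the equivalence classes $[h]$ are finite, and their sizes are bounded because there are finitely many orbits.

The classes form a pocset with finite intervals. Transverse classes are represented by crossing hyperplanes of $X$, so the pocset has finite width and finitely many orbits of pairwise transverse families. Let $X'$ be the dual cube complex, whose vertices are the ultrafilters with the descending chain condition. Its maximal cubes correspond to the maximal transverse families, so $G$ acts cocompactly. Each hyperplane stabiliser of $X'$ is the stabiliser of a finite set of hyperplanes of $X$ and contains the stabiliser of each of them with finite index.

\textbf{Properness.} For $x\in X$, consider the classes $[h]$ with $B(x,\rho_1)\subseteq h$. No two of them satisfy $h\preceq k^*$, so they extend to an ultrafilter $\omega_x$. Only boundedly many choices are made in this extension.

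Consider an infinite strictly descending chain in $\omega_x$. All but finitely many of its terms have representatives containing $x$. By~\eqref{eq:deep}, all of these miss a fixed vertex lying deep in the complement of the first term. This is impossible, so $\omega_x$ is a vertex of $X'$.

The ultrafilters $\omega_x$ and $\omega_y$ disagree on every hyperplane that separates $x$ from $y$ and is further than $\rho_1$ from both. Since classes have bounded size, $\dist(\omega_x,\omega_y)\to\infty$ as $\dist(x,y)\to\infty$, regardless of the choices. As $g\omega_x$ is an admissible choice for $\omega_{gx}$, the action on $X'$ is metrically proper.

\textbf{Roominess.} Suppose the halfspaces $[h],[k]$ of $X'$ intersect. Then $h\not\preceq k^*$, so there are vertices $x$ arbitrarily far from $h^*\cup k^*$. There are $\dist(x,h^*)$ halfspaces that contain $x$ and lie in $h$. All but boundedly many of them contain $B(x,\rho_1)$, and the classes of these separate $\omega_x$ from $[h]^*$. The same applies to $k$. So $\omega_x$ is the centre of an arbitrarily large ball in $[h]\cap[k]$.
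\end{proof}

\subsection{Separability}
In a virtually special cubulation, the product of two subgroups that act cocompactly on convex subcomplexes is closed in the profinite topology. See Reyes~\cite[Appendix A]{Reyes} or Shepherd~\cite{ShepherdImit}; the hyperbolic case also follows from~\cite{Minasyan}. Such a cubulation therefore has the following property.
\begin{itemize}
\item[(Sep)] If $A,B\leq G$ are commensurable with hyperplane stabilisers and $x\in G$, then $AxB$ is closed in the profinite topology of $G$.
\end{itemize}
Property (Sep) survives passage to the essential core \cite[Proposition 3.5]{CS} and to the complex of Proposition~\ref{prop:roomy}, since neither operation creates new commensurability classes of hyperplane stabilisers.

\begin{lem}[Keeping hyperplanes apart]\label{lem:apart}
Assume \emph{(Sep)}. Given hyperplanes $H,H'$ and $r\geq0$, there is a finite-index normal subgroup of $G$ in which every element $g$ with $\dist(H,gH')\leq r$ belongs to $G_H^+G_{H'}^+$.
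\end{lem}

\begin{proof}
The elements $g\in G$ with $\dist(H,gH')\leq r$ form finitely many double cosets $G_H^+xG_{H'}^+$. Each one other than $G_H^+G_{H'}^+$ is closed and does not contain $1$.
\end{proof}

We also need a well-known fact about actions on trees.

\begin{lem}[Homomorphisms from trees]\label{lem:hom}
Let $\Gamma$ act on a tree $\mathcal T$ without inversions and with separable edge stabilisers, and let $u\in\Gamma$ be hyperbolic. Then there are a finite-index subgroup $\Gamma'\leq\Gamma$ and a homomorphism $\Gamma'\to\Z$ that vanishes on all elliptic elements and is nonzero on $\Gamma'\cap\langle u\rangle$.
\end{lem}

\begin{proof}
The axis of $u$ contains finitely many $\langle u\rangle$--orbits of pairs of consecutive edges. By separability, there is a finite-index normal subgroup $\Gamma_1$ under which no two consecutive edges are equivalent. So the axis immerses in the graph $\Gamma_1\backslash\mathcal T$. The natural homomorphism $\Gamma_1\to\pi_1(\Gamma_1\backslash\mathcal T)$ kills elliptic elements and is nontrivial on a power of $u$. By Marshall Hall's theorem, a nontrivial element of a free group belongs to a basis of a finite-index subgroup. Take the preimage of that subgroup, and the exponent sum of that basis element.
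\end{proof}

\section{Building the perforated wall}\label{sec:wall}

Let $G$ be as in Theorem~\ref{thmi:main}. By Section~\ref{sec:ingredients}, we may fix a cubulation $G\curvearrowright X$ that is roomy and satisfies (Sep). Let $a,b,k_s,o,\tau,\mu$ be as in Section~\ref{subsec:tree}, chosen for this $X$.

\subsection{Escaping two sparse families}

\begin{lem}[Escape]\label{lem:escape}
There are constants $r,R$ with the following property. Let $\B,\B'$ be $R$--separated families of hyperplanes, and let $x$ be a vertex in a region $D$ of $\B\cup\B'$. Then, for every hyperplane $H$:
\begin{enumerate}
\item $D$ contains vertices arbitrarily far from $H$.\label{it:far}
\item There is a hyperplane $J$ that does not cross $H$, such that $\dist(x,J)\leq r$ and $D$ contains vertices arbitrarily far from $J$ on both sides of $J$.\label{it:J}
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\Delta$ so that every vertex is within $\Delta$ of $Go$. Let $\rho'$ be given by the second part of Lemma~\ref{lem:nearby} for $\rho=6\mu+\Delta$. Take $R>\max\{2\rho',22\mu\}$.

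\textbf{Finding a starting point.} At most one member of each family comes within $\rho'$ of $x$. Hence $D\cap B(x,\rho')$ contains a ball of radius $6\mu+\Delta$. After translating $x$, $H$ and both families by an element of $G$, we may assume that $B(o,6\mu)\subseteq D$ and $\dist(x,o)\leq\rho'$.

\textbf{Avoiding the traces.} Call a vertex of $T$ \emph{clear} if it is at distance at least $6$ from the trace of every member of $\B\cup\B'$. Then $1$ is clear. We claim that, given a clear vertex $v$ and an edge $e$ at $v$, some geodesic $[v,w]$ of length $5$ begins with $e$, avoids all these traces, and ends at a clear vertex.

Since $R>22\mu$, at most one trace from each family meets the ball of radius $10$ about $v$. The other traces cause no difficulty. Choose a vertex $z$ in each of the at most two relevant traces. There are three ways to continue $e$, so we can choose $[v,w]$ to share at most one edge with each $[v,z]$. As $\dist(v,z)\geq6$, the vertex $z$ is at distance at least $5$ from $[v,w]$ and at least $9$ from $w$. Traces have diameter at most $3$, so the claim follows.

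\textbf{Conclusion.} By iterating the claim, we obtain two rays from $1$ that avoid all the traces and begin with $a$ and $a^{-1}$ respectively. Their images lie in $D$. They eventually lie in $k_a$ and $k_{a^{-1}}$ respectively, and by Lemma~\ref{lem:tree}\eqref{it:ray} they diverge from every hyperplane. This proves~\eqref{it:far}. For~\eqref{it:J}, let $J$ be one of $\partial k_a,\partial k_{a^{-1}}$ that does not cross $H$. Both are within $\mu$ of $o$, so $r=\rho'+\mu$ suffices.
\end{proof}

\subsection{Choosing where to cut}\label{subsec:cuts}
Put $L=(R+3)\dim X$, taking $R$ to be an integer. By Dilworth's theorem, every geodesic of length $L$ crosses a chain of $R+3$ nested hyperplanes. It therefore contains a \emph{test segment}: a geodesic of length at most $L$ whose first and last edges are dual to hyperplanes at distance greater than $R$. The \emph{ends} of a test segment are the two disjoint halfspaces that are bounded by these hyperplanes and contain its endpoints. Its \emph{interior} consists of its remaining vertices.

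Let $\sigma_1,\ldots,\sigma_m$ represent the orbits of test segments, and let $e_{2j-1},e_{2j}$ be the ends of $\sigma_j$. Put $H_i=\partial e_i$ and $Z_j=e_{2j-1}\cup\sigma_j\cup e_{2j}$.

\begin{lem}[Spreading out the test segments]\label{lem:spread}
The representatives can be chosen so that the sets $Z_j$ are pairwise at distance greater than $R+2$.
\end{lem}

\begin{proof}
By roominess and Lemma~\ref{lem:tree}\eqref{it:rho}, the set $e_{2j-1}^*\cap e_{2j}^*$ contains a halfspace $gk_s$. The halfspaces $gs^lk_s$, for $l\geq0$, form a strictly descending chain, so one of them misses $\sigma_j$ as well. Thus $Z_j$ lies in a translate of $k_s^*$. By Lemma~\ref{lem:tree}\eqref{it:move}, we can translate $Z_j$ into $k_a$, and then into $b^{jM}k_a$. For $j<j'$, the halfspaces $b^{jM}k_a$ and $b^{j'M}k_a$ are separated by each $b^l\partial k_b$ with $jM\leq l<j'M$. So $M=R+3$ suffices.
\end{proof}

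Fix such a choice. The hyperplanes $H_1,\ldots,H_{2m}$ are then $R$--separated. The convex set $\bigcap_ie_i^*$ contains the interiors of all the $\sigma_j$. Let $P$ be a finite connected subgraph of this set that contains those interiors.

Finitely many applications of Lemma~\ref{lem:apart} give a finite-index normal subgroup $G_1\leq G$ with the following properties.
\begin{enumerate}[(a)]
\item $G_1$ acts without inversions.\label{it:inv}
\item If $H,J$ are hyperplanes that do not cross, possibly equal, and $\dist(H,J)\leq r$, then no $G_1$--translate of $J$ crosses $H$.\label{it:nocross}
\item The orbits $G_1H_i$ are distinct, and $\B_1=\bigcup_iG_1H_i$ is $R$--separated.
\item No member of $\B_1$ is dual to an edge of $P$.
\end{enumerate}
For the first two properties, note that there are finitely many $G$--orbits of pairs $(H,J)$ with $\dist(H,J)\leq r$. For the last, apply the lemma to $H_i$ and each hyperplane dual to an edge of $P$.

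Let $Y_1$ be the region of $\B_1$ containing $P$. Every $H_i$ is adjacent to $Y_1$.

\subsection{Labels}
A \emph{doorway} is a pair $(D,H)$, where $D$ is a region of $\B_1\cup g\B_1$ for some $g\in G$, and $H\in\B_1$ is adjacent to $D$. There are finitely many families $g\B_1$, and each is $G_1$--invariant because $G_1$ is normal. A doorway is determined by such a family and an oriented edge. Hence there are finitely many $G_1$--orbits of doorways. Note that each $(Y_1,H_i)$ is a doorway.

\begin{lem}[Labelling homomorphisms]\label{lem:labels}
There are a finite-index normal subgroup $G_2\leq G$, contained in $G_1$, and homomorphisms $\beta_1,\ldots,\beta_{2m}\colon G_2\to\Z$ such that:
\begin{itemize}
\item $\beta_i$ vanishes on $G_2\cap G_{H_i}$;
\item $\beta_i$ is nonzero on $G_2\cap G_D$ for every doorway $(D,H)$ with $H\in G_2H_i$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{One doorway.} Let $(D,H)$ be a doorway. Apply Lemma~\ref{lem:escape}\eqref{it:J} to a vertex of $D\cap N(H)$ to obtain a hyperplane $J$. By~\eqref{it:nocross}, the members of $G_1J$ cross neither one another nor $H$. Let $\mathcal T$ be the tree of regions of $G_1J$. The action of $G_1$ on $\mathcal T$ has no inversions, and its edge stabilisers are separable by (Sep).

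Each side of $N(H)$ lies in a single region of $G_1J$, so $G_1\cap G_H$ is elliptic by~\eqref{it:inv}. On the other hand, $G_1\cap G_D$ fixes no vertex of $\mathcal T$. Indeed, it acts cocompactly on $D$, so if it preserved a region of $G_1J$, then $D$ would lie in a bounded neighbourhood of one side of $J$. This contradicts the choice of $J$.

Since $G_1\cap G_D$ is finitely generated, it contains a hyperbolic element. Lemma~\ref{lem:hom} now gives a finite-index subgroup $\Gamma'\leq G_1$ and a homomorphism $\Gamma'\to\Z$ that vanishes on $\Gamma'\cap G_H$ but not on $\Gamma'\cap G_D$.

\textbf{All doorways.} Do this for one doorway in each $G_1$--orbit, and let $G_2$ be a finite-index normal subgroup of $G$ contained in all the resulting subgroups $\Gamma'$. Restricting to $G_2$ and conjugating by $G_1$, we get for \emph{every} doorway $(D,H)$ a homomorphism $G_2\to\Z$ that vanishes on $G_2\cap G_H$ but not on $G_2\cap G_D$.

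Let $V_i$ be the finitely generated free abelian group of homomorphisms $G_2\to\Z$ that vanish on $G_2\cap G_{H_i}$. If $H\in G_2H_i$, the homomorphism just found lies in $V_i$. So the elements of $V_i$ that vanish on $G_2\cap G_D$ form a subgroup of infinite index. This subgroup depends only on the $G_2$--orbit of the doorway, and there are finitely many such orbits. Choose $\beta_i$ outside the union of these subgroups.
\end{proof}

Only finitely many subgroups $\beta_i(G_2\cap G_D)\leq\Z$ occur in Lemma~\ref{lem:labels}. Let $p$ be a prime larger than all their indices. From now on we regard each $\beta_i$ as taking values in $\F_p$. It is then surjective on each of these groups $G_2\cap G_D$.

A hyperplane $H\in G_2H_i$ has \emph{type} $i$. Writing $H=xH_i$ with $x\in G_2$, we define its \emph{label} to be $\lambda(H)=\beta_i(x)\in\F_p$. This does not depend on the choice of $x$.

\subsection{Colours}
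Fix an integer $q\geq2$. Nothing chosen before $p$ depends on $q$; in particular $L$ does not.

\begin{lem}[Generic colourings]\label{lem:colours}
For every sufficiently large prime $p$, there are functions $c_1,\ldots,c_{2m}\colon\F_p\to\{+,-,0\}$ with the following property. Let $A$ be an invertible affine map of $\F_p$, and let $i,j$ be indices with $(j,A)\neq(i,\mathrm{id})$. Then for all $\epsilon,\epsilon'\in\{+,-,0\}$, at least $q$ elements $z\in\F_p$ satisfy
\[c_i(z)=\epsilon\quad\text{and}\quad c_j(Az)=\epsilon'.\]
\end{lem}

\begin{proof}
Choose all values independently and uniformly at random. Fix $i,j,A,\epsilon,\epsilon'$. There are at least $(p-1)/3$ elements $z$ for which the sets $\{(i,z),(j,Az)\}$ have two elements each and are pairwise disjoint. This is clear if $i\neq j$. If $i=j$, then $A$ has at most one fixed point, and we take a maximum matching in each of its other cycles.

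Each such $z$ has the required colours with probability $1/9$, independently of the others. So the probability of fewer than $q$ successes is exponentially small in $p$. There are at most $9(2m)^2p^2$ choices of $i,j,A,\epsilon,\epsilon'$, and a union bound completes the proof.
\end{proof}

Fix such a prime and such functions. In particular, each $c_i$ takes each value at least $q$ times. For a hyperplane $H$ of type $i$, put $c(H)=c_i(\lambda(H))$. For a hyperplane with no type, put $c(H)=0$. Let
\[\B=\{H: c(H)\neq0\}\subseteq\B_1.\]
This family is preserved by the finite-index subgroup $G_3=\bigcap_i\ker\beta_i$.

\begin{defn}[Perforated wall]
The \emph{core} $Y$ is the region of $\B$ containing $Y_1$. The \emph{holes} are the components of $X\setminus Y$. Each hole $h$ is a halfspace with $\partial h\in\B$, and its \emph{colour} is $c(\partial h)$. Let $U^\pm$ be the union of the holes of colour $\pm$. The \emph{perforated wall} is the partition
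\[W=\{U^+,\ Y\cup U^-\}.\]
The two parts are the \emph{sides} of $W$.
\end{defn}

The group $G_Y$ acts cocompactly on $Y$. Since hyperplanes of type $1$ with every label are adjacent to $Y_1$, there are at least two holes of each colour.

\subsection{How translates of the core overlap}
The next proposition is the purpose of the construction.

\begin{prop}[Overlapping cores]\label{prop:overlap}
Let $g\in G$ satisfy $Y\cap gY\neq\emptyset$.
\begin{enumerate}
\item If $gY=Y$, then $g$ preserves the type and label of every member of $\B$ adjacent to $Y$. In particular $gU^\pm=U^\pm$.\label{it:equal}
\item If $gY\neq Y$, then each of $U^+$ and $U^-$ contains vertices of $gY$ arbitrarily far from $Y$.\label{it:both}
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Sweeping through the labels.} Suppose that $x\in Y\cap gY$ is an endpoint of an edge dual to some $H\in\B$, of type $i$. Let $D$ be the region of $\B_1\cup g\B_1$ containing $x$. Then $D\subseteq Y\cap gY$, and $(D,H)$ is a doorway. Choose $u\in G_2\cap G_D$ with $\beta_i(u)\neq0$. Every $u^tH$ is adjacent to $D$, and its label
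\[z_t=\lambda(H)+t\beta_i(u)\]
runs through all of $\F_p$ as $t$ varies. We compare $c(u^tH)=c_i(z_t)$ with $c(g^{-1}u^tH)$. The latter is nonzero exactly when $u^tH\in g\B$.

Since $G_2$ is normal, all the hyperplanes $g^{-1}u^tH=(g^{-1}ug)^tg^{-1}H$ lie in one $G_2$--orbit. Either none of them has a type, or they all have some type $j$ and have labels $\lambda(g^{-1}H)+t\beta_j(g^{-1}ug)$. Hence one of the following holds:
\begin{itemize}
\item[(i)] $c(g^{-1}u^tH)$ does not depend on $t$;
\item[(ii)] there are an index $j$ and an invertible affine map $A$ such that $g^{-1}u^tH$ has type $j$ and label $Az_t$ for all $t$.
\end{itemize}

\textbf{Equal cores.} Suppose $gY=Y$, and let $H\in\B$ be adjacent to $Y$. An edge dual to $u^tH$ with an endpoint in $D$ leaves $Y$ exactly when $u^tH\in\B$. It leaves $gY$ exactly when $u^tH\in g\B$. So $c_i(z_t)$ and $c(g^{-1}u^tH)$ vanish for the same values of $t$. This excludes (i). In case (ii), Lemma~\ref{lem:colours} forces $j=i$ and $A=\mathrm{id}$. Taking $t=0$ proves~\eqref{it:equal}.

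\textbf{Distinct cores.} Suppose $gY\neq Y$. We first check that $gY\not\subseteq Y$. Otherwise, choose $l\geq1$ with $g^l\in G_3$. Then $g^lY\subseteq gY\subsetneq Y$, although $g^lY$ and $Y$ are both regions of $\B$. This is impossible.

Since $gY$ is connected, some edge of $gY$ therefore leaves $Y$. Use its endpoint in $Y$ as $x$, and its dual hyperplane as $H$. Then $c(H)\neq0$ and $c(g^{-1}H)=0$. Fix $\epsilon\in\{+,-\}$. We claim that some $t$ satisfies
\[c(u^tH)=\epsilon\quad\text{and}\quad c(g^{-1}u^tH)=0.\]
In case (i), the second equation holds for all $t$, and $c_i$ is surjective. In case (ii), we have $(j,A)\neq(i,\mathrm{id})$ because $c(H)\neq c(g^{-1}H)$, so Lemma~\ref{lem:colours} applies. This proves the claim.

For this $t$, the hyperplane $u^tH$ bounds a hole $h$ of colour $\epsilon$ and does not belong to $g\B$. So some vertex $x'\in h$ adjacent to $u^tx$ lies in $gY$. The region of $\B_1\cup g\B_1$ containing $x'$ is contained in $h\cap gY$. By Lemma~\ref{lem:escape}\eqref{it:far}, it contains vertices arbitrarily far from $\partial h$, and hence from $Y$. This proves~\eqref{it:both}.
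\end{proof}

By Proposition~\ref{prop:overlap}\eqref{it:equal}, the wall $gW$ and the colours of its holes depend only on the core $gY$. Since $G_Y$ is cocompact on $Y$ and preserves $U^\pm$, we also have:
\begin{equation}\label{eq:near}
Y\text{ lies in a bounded neighbourhood of each of }U^+\text{ and }U^-.
\end{equation}

\begin{prop}[Relative position of walls]\label{prop:position}
Let $W'=gW$ have core $Y'=gY\neq Y$. Then $W$ and $W'$ cross if and only if $Y\cap Y'\neq\emptyset$. Moreover, no side of $W$ is at finite Hausdorff distance from a side of $W'$. In particular, $W\neq W'$.
\end{prop}

\begin{proof}
Let $S,S'$ be sides of $W,W'$ respectively.

Suppose that $Y\cap Y'\neq\emptyset$. By Proposition~\ref{prop:overlap}\eqref{it:both}, there are vertices of $Y'$ in $S$ that are arbitrarily far from the other side of $W$. By~\eqref{eq:near}, they lie within a bounded distance of $S'$. So $S\cap S'$ contains vertices arbitrarily far from the other side of $W$. This holds for all four choices of $S,S'$, and both conclusions follow.

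Now suppose that $Y\cap Y'=\emptyset$. As $Y'$ is connected, it lies in a single hole $h$ of $Y$. The halfspace $h^*$ is connected and misses $Y'$, so it lies in a single hole $h'$ of $Y'$. The side of $W$ that misses $h$ is thus contained in $h'$, and the walls do not cross.

Every hole $k\neq h'$ of $Y'$ lies in $h$, and there are such holes of both colours. If $h\subseteq S$, choose $k$ disjoint from $S'$. Otherwise $h$ misses $S$, and we choose $k\subseteq S'$. In either case, $k$ lies in one of $S,S'$ and misses the other. Since $k$ contains arbitrarily large balls, $S$ and $S'$ are at infinite Hausdorff distance.
\end{proof}

\section{The dual cube complex}\label{sec:dual}

Each vertex of $X$ lies in boundedly many translates of $Y$, because $G_Y$ acts cocompactly on $Y$. If $gW$ separates two adjacent vertices, then one of them lies in $gY$. So the translates of $W$ make $X$ a wallspace. Let $C$ be the dual CAT(0) cube complex. There is a $G$--equivariant map $f\colon X\to C$ such that $\dist(f(x),f(y))$ is the number of walls separating $x$ from $y$.

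\begin{lem}[Many walls]\label{lem:many}
We have $\dim C\geq p$, and
\[\dist(f(x),f(y))\geq q\left\lfloor\dist(x,y)/L\right\rfloor\quad\text{for all }x,y\in X.\]
\end{lem}

\begin{proof}
Consider the test segment $\sigma_j$, and write $i=2j-1$ and $i'=2j$. Both $\beta_i$ and $\beta_{i'}$ are nonzero on $G_2\cap G_{Y_1}$. A group is never the union of two proper subgroups, so there is $u\in G_2\cap G_{Y_1}$ with $\beta_i(u)\neq0$ and $\beta_{i'}(u)\neq0$.

\textbf{Dimension.} Some member of $\B$ of type $i$ is adjacent to $Y$, and $u^t$ changes its label unless $p$ divides $t$. By Proposition~\ref{prop:overlap}\eqref{it:equal}, the cores $u^{-t}Y$ with $0\leq t<p$ are therefore distinct. They all contain $Y_1$, so the corresponding walls pairwise cross, by Proposition~\ref{prop:position}. Hence $\dim C\geq p$.

\textbf{Distance.} The labels of $u^tH_i$ and $u^tH_{i'}$ are $t\beta_i(u)$ and $t\beta_{i'}(u)$. The second is an invertible linear function of the first, and $i\neq i'$. By Lemma~\ref{lem:colours}, there are at least $q$ values $0\leq t<p$ for which $u^te_i$ is a hole of colour $+$ and $u^te_{i'}$ is a hole of colour $-$.

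For each of them, the wall $u^{-t}W$ separates the two ends of $\sigma_j$. So it separates the endpoints of any geodesic containing $\sigma_j$, and its core meets that geodesic exactly in the interior of $\sigma_j$.

A geodesic from $x$ to $y$ contains $\lfloor\dist(x,y)/L\rfloor$ test segments with disjoint interiors. Each is a translate of some $\sigma_j$, so each yields $q$ walls separating $x$ from $y$. Walls coming from different test segments are distinct, since their cores meet the geodesic in different sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:main}]
Carry out the construction with $q\geq\max\{2,2Ln\}$ and $p\geq n$.

\textbf{The action is proper and cocompact.} Pairwise crossing walls have pairwise intersecting cores, by Proposition~\ref{prop:position}. By the Helly property for convex subcomplexes, any finite family of such cores has a common vertex. Hence families of pairwise crossing walls have bounded size and fall into finitely many $G$--orbits. The maximal cubes of $C$ correspond to the maximal such families, so the action on $C$ is cocompact. It is metrically proper by Lemma~\ref{lem:many}. It follows that $C$ is locally finite and that $f$ is a quasi-isometry.

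\textbf{Orbits, dimension and lengths.} The hyperplanes of $C$ correspond to the translates of $W$, so they form a single orbit. The stabiliser of $W$ is $G_Y$, by Proposition~\ref{prop:position}, and this group preserves both sides. This proves~\eqref{it:one}. Lemma~\ref{lem:many} gives~\eqref{it:dim}.

An element of infinite order translates along a combinatorial axis in the cubical subdivision of $X$~\cite{Haglund}. Its stable translation length in $X$ is thus at least $1/2$. By Lemma~\ref{lem:many}, its stable translation length in $C$ is at least $q/(2L)\geq n$. This proves~\eqref{it:length}.

\textbf{Essentiality.} Let $\widehat W$ be the hyperplane of $C$ corresponding to $W$. Its stabiliser $G_Y$ acts cocompactly on both $\widehat W$ and $Y$, so $\widehat W$ is at finite Hausdorff distance from $f(Y)$. Each of $U^\pm$ contains vertices arbitrarily far from $Y$. Their images lie on the corresponding side of $\widehat W$, arbitrarily far from $\widehat W$. So the action is essential.

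\textbf{Hyperplane-essentiality.} Suppose that $g\widehat W$ crosses $\widehat W$. Then $gY$ meets $Y$ and differs from it. By Proposition~\ref{prop:overlap}\eqref{it:both}, the set $f(gY)$ contains points arbitrarily far from $\widehat W$ on both sides of $\widehat W$. Since $g\widehat W$ is at finite Hausdorff distance from $f(gY)$, the same is true of $g\widehat W$. Every pair of crossing hyperplanes is a translate of a pair of this form, and hyperplane stabilisers act cocompactly on their hyperplanes. This proves~\eqref{it:ess}.

\textbf{No parallel halfspaces.} Let $S$ be a side of $W$, and let $\widehat S\supseteq f(S)$ be the corresponding halfspace of $C$. Every vertex of $\widehat S$ is within a bounded distance of some $f(x)$. If $x\notin S$, that vertex is boundedly close to $\widehat W$, hence to $f(Y)$, and hence to $f(S)$ by~\eqref{eq:near}. So $\widehat S$ and $f(S)$ are at finite Hausdorff distance.

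By Proposition~\ref{prop:position}, halfspaces of $C$ with distinct hyperplanes are therefore at infinite Hausdorff distance. So are the two halfspaces of a single hyperplane, by essentiality. This proves~\eqref{it:bald}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Hyperbolic groups}

\begin{proof}[Proof of Corollary~\ref{cori:hyp}]
By Agol's theorem~\cite{Agol}, every cubulation of $G$ is virtually special. Infinite-order elements of a hyperbolic group are Morse. So Theorem~\ref{thmi:main} applies, and items~\eqref{it:ess} and~\eqref{it:bald} show that the resulting cubulations are bald. Twisting by an automorphism does not change the dimension, so these cubulations lie in infinitely many $\Out(G)$--orbits.
\end{proof}

A two-ended group acts properly on a line with one orbit of edges. Thus the answer to \cite[Question 1]{FH} is negative for all infinite cubulated hyperbolic groups.

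\subsection{Virtually special groups}

\begin{proof}[Proof of Corollary~\ref{cori:special}]
Let $G\curvearrowright X$ be a virtually special cubulation. After passing to the essential core, write $X=X_1\times\cdots\times X_k$, where the factors are irreducible, essential and unbounded, and are permuted by $G$ \cite[Proposition 2.6]{CS}. Let $\Gamma_i\leq\Aut(X_i)$ be the image of the subgroup of $G$ that preserves the $i$th factor.

\textbf{The factors are virtually special.} By~\cite{HW}, there is a finite-index normal subgroup $G_0\leq G$ that preserves the factors and embeds in a right-angled Artin group $A$, in such a way that $X$ embeds $G_0$--equivariantly as a convex subcomplex of the universal cover of the Salvetti complex. We may assume that $X$ contains the identity vertex.

Let $\Lambda_i$ be the set of generators that label hyperplanes of $X_i$. Hyperplanes from different factors cross, so these sets are disjoint and commute with one another. The vertex set of $X$, and hence $G_0$, lies in $\langle\Lambda_1\rangle\times\cdots\times\langle\Lambda_k\rangle$. Thus $G_0$ acts on $X_i$ through its projection to $\langle\Lambda_i\rangle$.

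This projection acts freely and cocompactly on $X_i$ with special quotient, and it has finite index in $\Gamma_i$. So $\Gamma_i\curvearrowright X_i$ is a virtually special cubulation. Both $G_0$ and $\prod_i\Gamma_i$ act properly and cocompactly on $X$, so $G_0$ has finite index in $\prod_i\Gamma_i$.

\textbf{Replacing the factors.} Fix $n$. If $\Gamma_i$ is virtually cyclic, let $C_i$ be a line on which $\Gamma_i$ acts properly and cocompactly, subdivided so that every nontrivial translation has length at least $n$. Otherwise $\Gamma_i$ contains a Morse element, by rank rigidity \cite[Theorem A]{CS}, and we let $C_i$ be given by Theorem~\ref{thmi:main}.

Make this choice for one index in each $G$--orbit of factors, and induce the actions to $G$. We obtain an action of $G$ on a product $C=C_1\times\cdots\times C_k$, in which $G_0$ acts as a finite-index subgroup of $\prod_i\Gamma_i$. The action is therefore proper and cocompact.

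Each hyperplane of $C$ is the product of a hyperplane of one factor with the other factors, so the action is essential and hyperplane-essential. Two distinct halfspaces at finite Hausdorff distance must come from the same factor, and that factor must be a line. Hence the cubulation is bald.

\textbf{Distinguishing the cubulations.} Every infinite-order element of $G$ has a power in $G_0$ with exponent at most $[G:G_0]$, and that power has infinite order in some $\Gamma_i$. So all infinite-order elements have stable translation length at least $n/[G:G_0]$ in $C$. The least such length is unchanged by automorphisms of $G$. Letting $n$ grow, we obtain infinitely many bald cubulations up to $\Out(G)$. If $G$ is not virtually abelian, then some $\Gamma_i$ is not virtually cyclic, and $\dim C\geq n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).

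\bibitem{BF}
J.~Beyrer and E.~Fioravanti, \emph{Cross ratios and cubulations of hyperbolic groups}, Math. Ann. 384 (2022).

\bibitem{CS}
P.-E.~Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011), 851--891.

\bibitem{CSu}
R.~Charney and H.~Sultan, \emph{Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015).

\bibitem{CN}
I.~Chatterji and G.~Niblo, \emph{From wall spaces to CAT(0) cube complexes}, Internat. J. Algebra Comput. 15 (2005), 875--885.

\bibitem{FH}
E.~Fioravanti and M.~Hagen, \emph{Deforming cubulations of hyperbolic groups}, J. Topol. 14 (2021); arXiv:1912.10999.

\bibitem{HT}
M.~F.~Hagen and N.~W.~M.~Touikan, \emph{Panel collapse and its applications}, Groups Geom. Dyn. 13 (2019).

\bibitem{Haglund}
F.~Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, arXiv:0705.3386.

\bibitem{HW}
F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

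\bibitem{Minasyan}
A.~Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).

\bibitem{Nica}
B.~Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. 4 (2004), 297--309.

\bibitem{Reyes}
E.~Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023).

\bibitem{Sageev95}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995), 585--617.

\bibitem{SageevPCMI}
M.~Sageev, \emph{CAT(0) cube complexes and groups}, in Geometric group theory, IAS/Park City Math. Ser. 21, Amer. Math. Soc., 2014, 7--54.

\bibitem{ShepherdImit}
S.~Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{ShepherdSemi}
S.~Shepherd, \emph{Semistability of cubulated groups}, Math. Ann. 389 (2024).

\bibitem{Wise}
D.~T.~Wise, \emph{Recubulating free groups}, Israel J. Math. 191 (2012), 337--345.

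\end{thebibliography}

\end{document}
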